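\documentclass{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{{\bf Vertex-Unfolding Simplicial Polyhedra\\by a Single Recursion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demaine, Eppstein, Erickson, Hart,
and O'Rourke that a polyhedron with triangular faces, of any genus, can be
cut along edges and laid flat without overlap, its faces staying connected
at vertices. The proof is one induction on a spanning tree of the dual
graph, with a single test: whether two paths end at the same vertex.
It places each triangle in its own vertical strip, in linear time.
\end{abstract}

\section{Introduction}

A polyhedron need not unfold to a simple polygon when it is cut along edges,
even if it is \emph{simplicial}, meaning that every facet is a
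triangle~\cite{BDE03}. A \emph{vertex-unfolding} asks for less. The cuts
still follow edges, and the planar layout is still connected and free of
overlap, but facets may hold together at common vertices alone. Demaine,
Eppstein, Erickson, Hart, and O'Rourke~\cite[Theorem~2]{DEE01} proved that
every simplicial polyhedron, of any genus, has a vertex-unfolding, computable
in linear time, with one or two triangles in each of a row of vertical strips.

The same authors later gave a second proof, with one triangle per
strip~\cite{DEE03}. It is the textbook proof~\cite[Ch.~22]{DO07}, and the
simplest earlier one we know. After choosing a spanning tree of the dual
graph, it has three stages. It removes two kinds of ``hats'' to build a
possibly disconnected subgraph of the vertex--facet incidence graph with at
most two odd nodes; it merges the components by flips, justified by an
argument about bridges; and it takes an Euler trail. Related orderings of
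triangles have been found for meshes~\cite{HBG99,BG04,Mit05} and, as Euler
tours, for hypergraphs~\cite{LN10,BS16}.

In this note we replace all three stages by one short induction, which uses
no parity count, no repair of connectivity, and no Euler trail. The strip
layout is from~\cite{DEE01}, and the spanning tree is used as
in~\cite{DEE03}. Splitting at a triangle and recursing on both sides is
already one of the cases of~\cite{DEE01}, where both ends of the path are
prescribed, and the traversal of subtrees in opposite directions recalls
Sekanina's ordering of the nodes of a tree~\cite{Sek60}. Our contribution is
the induction hypothesis: the path starts at a given end of an edge, and
\emph{may finish at either end of that edge}.

\section{Overview of Algorithm}
\label{sec:overview}

Let $P$ be a simplicial polyhedron with $n$ facets. Its \emph{dual graph}
has a node for each facet and one arc across each edge shared by two facets.
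This graph is connected because the surface is.

A \emph{chain} from $v_0$ to $v_k$ is a sequence
$(v_0,f_1,v_1,\ldots,f_k,v_k)$, $k\ge 0$, in which the $f_i$ are distinct
facets and $v_{i-1},v_i$ are distinct vertices of $f_i$. Vertices may
otherwise repeat. The chain \emph{covers} the set $\{f_1,\ldots,f_k\}$, and
is a \emph{facet path} if it covers all facets of $P$. We write $\bar p$
for the reverse of a chain $p$, and $p\oplus q$ for the concatenation of $p$
with a chain $q$ that starts where $p$ ends.

A facet path gives a vertex-unfolding as follows. Place $f_i$ in the plane
with its median to the side $v_{i-1}v_i$ vertical. The ends of that side lie
strictly on opposite sides of the median, and after a half-turn, if needed,
$v_{i-1}$ is on the left. So $f_i$ lies in a vertical strip, touching the
left boundary only at $v_{i-1}$ and the right boundary only at $v_i$.
Translate the triangles in turn so that $f_i$ and $f_{i+1}$ meet at $v_i$.
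The strips then lie side by side, consecutive triangles share exactly one
point, and all other pairs are disjoint. It remains to find a facet path.

\section{Algorithm for Arbitrary Genus}
\label{sec:algorithm}

Say that a rooted subtree $T$ of the dual graph \emph{hangs from} an edge
$ab$ of $P$ if $T$ is empty, or if $ab$ is a side of its root and no arc of
$T$ crosses $ab$. For such a tree we define a chain $\pi(T,a,b)$.

If $T$ is empty, let $\pi(T,a,b)=(a)$. Otherwise let $f=\triangle abc$ be
the root. Deleting $f$ leaves two trees, possibly empty: $T_a$, hanging from
$ac$, and $T_b$, hanging from $bc$. Let
\[
p=\pi(T_a,a,c)\ \text{ end at } x,
\qquad\text{and let}\qquad
q=\pi(T_b,b,c)\ \text{ end at } y.
\]
The facet $f$ goes either between these two chains or after them
(Fig.~\ref{fig:cases}):
\begin{enumerate}
\item If $x\ne y$, let $\pi(T,a,b)=p\oplus(x,f,y)\oplus\bar q$.
\item If $x=y$, let $\pi(T,a,b)=p\oplus\bar q\oplus(b,f,a)$.
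\end{enumerate}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \s in {0,5}{
  \begin{scope}[xshift=\s cm]
  \draw[gray,fill=gray!15] (0,0)--(2,0)--(1,1.7)--cycle;
  \node[below] at (0,0) {$a$};
  \node[below] at (2,0) {$b$};
  \node[above] at (1,1.7) {$c$};
  \end{scope}}
\draw[->,thick] (0,0) to[bend left=70] node[left]{$p$} (1,1.7);
\draw[->,thick] (1,1.7) to[bend right=25] node[left]{$f$} (2,0);
\draw[->,thick] (2,0) .. controls (2.2,1.8) and (3.6,0.8) .. (2,0);
\node at (2.9,1.2) {$\bar q$};
\draw[->,thick] (5,0) to[bend left=70] node[left]{$p$} (6,1.7);
\draw[->,thick] (6,1.7) to[bend left=70] node[right]{$\bar q$} (7,0);
\draw[->,thick] (7,0) to[bend right=25] node[above]{$f$} (5,0);
\end{tikzpicture}
\caption{Left: Case 1, here with $x=c$ and $y=b$. Right: Case 2.}
\label{fig:cases}
\end{figure}

\section{Algorithm Proof}

\begin{theorem}
\label{thm:tree}
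If $T$ hangs from $ab$, then $\pi(T,a,b)$ is a chain that covers the facets
of $T$, starts at $a$, and ends at $a$ or $b$.
\end{theorem}
\begin{pf}
We use induction on the size of $T$; the empty tree is immediate. By
induction, $p$ runs from $a$ to $x\in\{a,c\}$, $\bar q$ runs from
$y\in\{b,c\}$ to $b$, and together they contain each facet of $T$ other than
$f$ exactly once. If $x\ne y$, then $x$ and $y$ are distinct vertices of
$f$, so Case~1 gives a chain from $a$ to $b$. If $x=y$, then $p\oplus\bar q$
is a chain from $a$ to $b$, and Case~2 extends it through $f$ back to $a$.
Either way $f$ is added exactly once.
\end{pf}

The main theorem of~\cite{DEE01} follows, with one triangle in every strip.

\begin{theorem}
\label{thm:main}
Every simplicial polyhedron, of any genus, has a vertex-unfolding in which
adjacent vertical strips hold one triangle each. It can be computed in
linear time.
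\end{theorem}
\begin{pf}
Root a spanning tree $T$ of the dual graph at a leaf. The root has a side
$ab$ crossed by no arc of $T$, so $\pi(T,a,b)$ is a facet path by
Theorem~\ref{thm:tree}. Lay it out as in Section~\ref{sec:overview}.

Graph search finds $T$ in $O(n)$ time, and the recursion makes $2n+1$ calls.
Store each chain as an undirected linked list, with pointers to its first
and last entries. Reversal swaps the pointers and concatenation merges two
end entries, so each call does constant work. One pass along the final list
places the triangles, with $O(1)$ real operations each.
\end{pf}

The proof assumes only that the dual graph is connected and that each edge
lies on at most two triangles. So, like that of~\cite{DEE03}, it also
applies to surfaces with boundary and to nonorientable surfaces.

\section{Examples}

On the tetrahedron with vertices $1,2,3,4$, let $T$ have root $123$ with
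children $134$ and $234$, and let $124$ be a child of $134$. This tree hangs
from the edge $12$. Below the root only Case~1 occurs, giving
$p=(1,124,4,134,3)$ and $q=(2,234,3)$. Both end at $3$, so Case~2 gives
\[
\pi(T,1,2)=(1,\,124,\,4,\,134,\,3,\,234,\,2,\,123,\,1).
\]

Both endings in Theorem~\ref{thm:tree} are needed. No chain from $a$ to $a$
covers just one triangle. On the other hand, let $T$ consist of
$\triangle abc$ and two children $\triangle acd$ and $\triangle bce$, with
$d\ne e$. A covering chain with its ends in $\{a,b\}$ cannot visit $d$ or
$e$, so two of its three steps are along $ac$ and $bc$. The third must then
be along $ab$, and the chain is closed.

\section{Facet Cycles}

A \emph{facet cycle} is a facet path that ends where it starts. The second
result of~\cite{DEE01} is that one exists in genus zero, and~\cite{DEE03}
extends this to every genus. It is not needed for unfolding, but it too
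follows from Theorem~\ref{thm:tree}.

\begin{theorem}
Every simplicial polyhedron (without boundary) has a facet cycle.
\end{theorem}
\begin{pf}
Let $f_i=\triangle vu_iu_{i+1}$ be the $k\ge3$ facets around a vertex $v$,
with indices modulo $k$. Take a spanning forest of the dual graph with $k$
trees $S_i$, rooted at the $f_i$. Two of the three neighbors of $f_i$ are
other roots, so $T_i=S_i\setminus f_i$ hangs from $u_iu_{i+1}$. Let
$p_i=\pi(T_i,u_i,u_{i+1})$. If every $p_i$ ends at $u_{i+1}$, go around $v$
twice:
\[
p_1\oplus\cdots\oplus p_k\oplus(u_1,f_1,u_2,\ldots,u_k,f_k,u_1).
\]

Otherwise some $p_j$ ends at $u_j$. Each $S_i$ is covered by a chain to $v$
from whichever of $u_i,u_{i+1}$ we choose: apply Theorem~\ref{thm:tree} to
$T_i$ and then cross $f_i$. Hence any two consecutive trees $S_{i-1},S_i$
are covered by a chain from $v$ via $u_i$ to $v$. If $k$ is even, pair off
the trees and concatenate these chains. If $k$ is odd, first go from $v$ to
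$u_j$ covering $S_{j-1}$, follow $p_j\oplus(u_j,f_j,u_{j+1})$, and return to
$v$ covering $S_{j+1}$. Then pair off the remaining $k-3$ trees.
\end{pf}

\section{Discussion}

We close with two remarks on scope.
\begin{enumerate}
\item As in~\cite{DEE01}, we put no condition on how several hinges at one
vertex interleave around it. If noncrossing hinges are wanted, the
uncrossing procedure of~\cite{DEE03} applies to any facet path.

\item Triangles are used twice: the root has at most two subtrees, and any
two vertices of a facet can be made its leftmost and rightmost points. Endo
and Suzuki~\cite{ES11} obtain vertex-unfoldings when larger facets are
allowed, provided no two of them share a vertex. Can a recursion with a free
endpoint shorten their proof as well?
\end{enumerate}

\end{document}
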